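\documentclass{article}
\usepackage[letterpaper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}_D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\title{Extensive hyperchaos and coexisting dynamical regimes\\ in $N$-dimensional Rulkov lattices: a proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that electrical coupling produces hyperchaos in nearest-neighbor lattices of nonchaotic Rulkov neurons in every spatial dimension $N\geq2$. For an open set of parameters, every orbit of an isolated neuron has a negative maximal Lyapunov exponent, while the lattice has open sets of initial states with exactly $m$ positive exponents. Here $m$ can be any number up to a fixed fraction of the number of neurons. For $2\leq N\leq6$ the neurons may be identical, and exponentially many such regimes coexist in one lattice. For $N\geq7$ we use a bounded variation of the excitation parameter. The chaos is carried by defects in a checkerboard firing pattern at strong coupling, and all estimates are uniform in the size of the lattice. The parameters differ from those of earlier simulations, and the rate of the slow variable must be sufficiently small.
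\end{abstract}

\tableofcontents

\section{Introduction}

Map-based neurons reproduce spiking and bursting at a small fraction of the cost of conductance-based equations, which makes them a common choice for studying large networks \cite{ibarz}. Two of the best known are due to Rulkov: the smooth ``chaotic'' map \cite{rulkov2} and the piecewise ``nonchaotic'' map \cite{rulkov}. The second can be chaotic near the boundary between spiking and bursting \cite{shilnikov}, but it spikes regularly over a wide range of parameters. In that range, any chaos in a network must come from the coupling.

Such chaos has been found numerically in rings \cite{ring} and, by Le and Watkins \cite{lw}, in cubic lattices of dimension $N\leq4$. At strong coupling, Ref.~\cite{lw} reports a hyperchaotic regime, with 11 positive Lyapunov exponents in an $8\times8$ lattice, and a checkerboard pattern in which adjacent neurons fire one timestep apart. The exponents were computed from finite orbits of at most 256 neurons. This leaves open whether hyperchaos can last for all time, whether it occurs in higher dimensions, and whether it can be \emph{extensive}, meaning that the number of positive exponents is proportional to the number of neurons.

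The closest analytical results that we know concern one or two neurons. Ge and Cao found a snap-back repeller in the smooth Rulkov map \cite{ge}, and Disca showed that a cross-coupling of two such maps preserves their chaos \cite{disca}. These results give chaotic invariant sets that need not attract. Courbage et al.\ obtained a coupling-induced attractor with one positive exponent for two piecewise linear neurons \cite{courbage}. In this paper we answer all three questions affirmatively for the lattice equations of Ref.~\cite{lw}, on an open set of parameters and open sets of initial states.

Our construction builds on two known ideas. The first is that a periodic orbit which meets a corner of a piecewise smooth map can create robust chaos \cite{nusse,banerjee}. This has been proved for border-collision normal forms of any dimension, including attractors with many expanding directions and many coexisting attractors \cite{glendinning,simpson,ghosh}, and the rescaling that we use near the corner is standard there \cite{sg}. The second is that chaos can be localized in a lattice \cite{martinez}, and that well-separated chaotic structures can be combined into space-time chaos \cite{turaev}. What is new is to find such a structure in the Rulkov lattice and to control its interaction with all the other fast and slow variables, uniformly in the lattice size.

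Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:checker} constructs checkerboard states with defects, and Sec.~\ref{sec:chaos} shows that each defect contributes exactly one positive exponent. Section~\ref{sec:conclusions} discusses the scope of the result. The four lemmas are proved in the appendices.

\section{The model}
\label{sec:model}

\subsection{The Rulkov neuron}

A single neuron has a voltage $x$ and a slow variable $y$, which obey
\begin{equation}
x(k+1)=f(x(k),y(k);\alpha),\qquad y(k+1)=y(k)-\mu[x(k)-\sigma],
\label{eq:single}
\end{equation}
where $0<\mu\ll1$ and
\begin{equation}
f(x,y;\alpha)=\begin{cases}\alpha/(1-x)+y,&x\leq0,\\ \alpha+y,&0<x<\alpha+y,\\ -1,&x>0\text{ and }x\geq\alpha+y.\end{cases}
\end{equation}
We call the third branch a \emph{reset}. As in Ref.~\cite{lw}, the Jacobian at a point is that of the branch used there.

Let $s_1(k)\geq s_2(k)\geq\cdots$ be the singular values of the product of the first $k$ Jacobians along an orbit. The Lyapunov exponent $\lambda_j$ is the limiting value of $k^{-1}\ln s_j(k)$. We do not assume that this limit exists: our lower bounds on $\lambda_j$ hold for the $\liminf$, and our upper bounds hold for the $\limsup$.

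\begin{lemma}\label{lem:single}
Let $\alpha>4$ and $0<\sigma<\alpha/2-1$. For all sufficiently small $\mu>0$, locally uniformly in $(\alpha,\sigma)$, every orbit of Eq.~\eqref{eq:single} has $\lambda_1<0$.
\end{lemma}

The proof is in Appendix~\ref{app:single}.

\subsection{The $N$-dimensional lattice model}

Place a neuron at each site $i$ of $(\mathbb{Z}/\zeta\mathbb{Z})^N$, and let $(Px)^i$ be the average of $x$ over the $2N$ nearest neighbors of $i$. With coupling strength $g$, the model of Ref.~\cite{lw} is
\begin{equation}
x^i(k+1)=f(x^i,y^i+\mathfrak{C}^i;\alpha^i),\qquad
y^i(k+1)=y^i-\mu(x^i-\sigma^i-\mathfrak{C}^i),\qquad \mathfrak{C}=g(Px-x),
\label{eq:lattice}
\end{equation}
with the right sides evaluated at time $k$. We write $Q=gP$ and $T=(1+g)I-Q$, so that $x-\mathfrak{C}=Tx$. Scalars added to vectors act on every site.

We take $\zeta$ even and call a site even or odd according to the sum of its coordinates. A set $D$ of even sites is \emph{$\rho$-sparse} if its points are at lattice distance at least $\rho$ from one another. The sites of $D$ are \emph{defects}, the others are \emph{regular}, and $\one$ is the indicator of $D$. Set
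\begin{equation}
\beta=\begin{cases}0,&2\leq N\leq6,\\ 1/4,&N\geq7,\end{cases}\qquad\qquad \sigma_D=\sigma-\beta T\one .
\end{equation}
Thus $\sigma_D^i=\sigma$ for $N\leq6$, and $|\sigma_D^i-\sigma|<1/2$ for every $N$ when $g<1$.

\begin{theorem}\label{thm:main}
For every $N\geq2$ there are numbers $\alpha>4$, $\sigma>0$, and $g\in(0.85,1)$, an even integer $\rho$, and constants $\Delta,\mu_0,\lambda_0>0$ with the following property. Let $\zeta\geq\rho$ be even, let $D$ be $\rho$-sparse with $m=|D|$, and let $0<\mu<\mu_0$. Suppose that the coupling strength, each $\alpha^i$, and each $\sigma^i$ lie within $\Delta$ of $g$, $\alpha$, and $\sigma_D^i$, respectively. Then:
\begin{enumerate}
\item[(a)] Every orbit of each isolated neuron has $\lambda_1<0$.
\item[(b)] There is a nonempty open set $\Omega_D\subset\R^{2\zeta^N}$ whose orbits under Eq.~\eqref{eq:lattice} are bounded. Along them, the regular neurons reset every two steps, with the even and odd sites alternating, and the defects reset every four steps.
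\item[(c)] Every orbit starting in $\Omega_D$ has exactly $m$ positive Lyapunov exponents:
\[
\lambda_1,\dots,\lambda_m\geq\lambda_0,\qquad \lambda_{m+1}\leq-\lambda_0\mu .
\]
\end{enumerate}
\end{theorem}

None of the constants depends on $\zeta$ or $D$. Taking subsets of the grid $\{0,\rho,\dots,(\lfloor\zeta/\rho\rfloor-1)\rho\}^N$ gives the following consequence.

\begin{corollary}
Let $n_\zeta=\lfloor\zeta/\rho\rfloor^N\geq(2\rho)^{-N}\zeta^N$. In every dimension $N\geq2$, each number $m\leq n_\zeta$ of positive exponents occurs on an open set of initial states. For $2\leq N\leq6$, a single lattice of identical neurons has at least $2^{n_\zeta}$ coexisting regimes with different firing patterns, of which $\binom{n_\zeta}{m}$ have exactly $m$ positive exponents. The same holds for every heterogeneous lattice within $\Delta$ of it.
\end{corollary}

Throughout the proof we use the maximum norm, so that $\|Q\|=g<1$. Let $\iota$ extend a vector on $D$ by zero, so that $\iota^\top$ restricts to $D$. For a function $F$, define
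\begin{equation}
\av{F(t)}=\int_{[0,2\pi]^N}F\Big(\frac gN\sum_{j=1}^N\cos\theta_j\Big)\frac{d\theta}{(2\pi)^N}.
\end{equation}
The distribution of $t$ is symmetric and lies in $[-g,g]$. The moment $\av{t^n}$ is $g^n$ times the probability that a simple random walk on $\mathbb{Z}^N$ is at its starting point after $n$ steps. Hence $\av{t^2}=g^2/2N$, and $\av{t^6}\leq15/(2N)^3$ because six steps can be paired in 15 ways. Sparseness gives $\iota^\top Q^n\iota=\av{t^n}I$ for $n<\rho$. Therefore, if $F$ is holomorphic on a fixed disk $|t|<g_1$ with $g_1>g$, its Taylor series gives
\begin{equation}
\|F(Q)\|=O(\sup|F|),\qquad \iota^\top F(Q)\iota=\av{F}I+O(\rho^{-1}\sup|F|).
\label{eq:local}
\end{equation}

\section{Checkerboard states with defects}
\label{sec:checker}

\subsection{The firing pattern}

Call a site \emph{high} at time $k$ if it has the parity of $k$, and \emph{low} otherwise. We prescribe the following pattern. A regular neuron has $x=-1$ when it is low and resets when it is high. At times $k\equiv0,1,2,3\pmod 4$, a defect has a negative voltage, a voltage $\ell$ near zero, a positive voltage from which it resets, and the voltage $-1$.

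Let $z=x+1$, let $\Pi_k$ project onto the high sites, and let $u(k)=\Pi_kz(k)$. Define
\begin{equation}
\phi(x)=\frac{\alpha}{1-\min(x,0)}-gx .
\end{equation}
As long as the pattern is followed, Eq.~\eqref{eq:lattice} with parameters $g,\alpha,\sigma_D$ reads, for $k=0,1,2,3$,
\begin{align}
\ell&=\phi(\iota^\top u(0)-1)-g+\iota^\top y(0),\label{eq:ell}\\
u(k+1)&=\Pi_{k+1}[1+\alpha/2+y(k)+Qu(k)]+\delta_{k1}\,\iota[\phi(\ell)-\phi(-1)],\label{eq:u}\\
y(k+1)&=y(k)-\mu[Tz(k)-\sigma_D-1],\qquad z(k)=u(k)+\delta_{k1}\,\iota(1+\ell).\label{eq:y}
\end{align}
These equations are affine except at the defects. A perturbation of a defect is amplified in Eq.~\eqref{eq:ell}, stored by the neighbors while the defect resets, and then returned to it. The slope of $\phi$ changes from $\alpha-g$ to $-g$ at zero, and this corner supplies the folding.

\subsection{The reference orbit}
\label{subsec:ref}

We now freeze $y$ and construct a pattern of period four in which the first two voltages of a defect are $1-w<0$ and $\ell_*\geq0$. Define the scalars
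\begin{equation}
q=\av{\frac{t^2}{1+t^2}},\quad \Theta=\frac\alpha2-g-g\ell_*,\quad d=\frac{\Theta(1-q)}2,\quad
Z=\frac52-w+d+2\beta+\frac{\ell_*}2,\quad \sigma=\frac Z2-1,
\end{equation}
so that $\Theta=\phi(\ell_*)-\phi(-1)$, and the vectors
\begin{equation}
\bar u=Z-\Big(\frac{1+\ell_*}2+2\beta\Big)\one,\qquad b=\frac\Theta2(I+Q^2)^{-1}\one,\qquad
y_*=(I-Q)\bar u-1-\frac\alpha2-\frac\Theta2\one .
\end{equation}
Substitution shows that
\begin{equation}
u_*(0)=\Pi_0\bar u-b,\quad u_*(1)=\Pi_1\bar u-Qb,\quad u_*(2)=\Pi_0\bar u+b,\quad u_*(3)=\Pi_1\bar u+Qb
\end{equation}
is a periodic solution of Eq.~\eqref{eq:u} with $y=y_*$ and $\ell=\ell_*$. Since $\sum_kz(k)=2Z-4\beta\one$, the increments in Eq.~\eqref{eq:y} sum to zero over a period. By Eq.~\eqref{eq:local}, $b=d+O(\rho^{-1})$ on $D$, so the voltages of a defect are $1-w$, $\ell_*$, $1-w+2d$, and $-1$, up to $O(\rho^{-1})$. Finally, Eq.~\eqref{eq:ell} holds up to $O(\rho^{-1})$ provided that
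\begin{equation}
\frac\alpha w-\frac{3\alpha}4+(2g-1)(w-1)+(1-g)d=2g(1+\beta)+\ell_* .
\label{eq:corner}
\end{equation}
For $0<g\leq1$ and $1\leq w<4/3$, this equation is linear in $\alpha$ with a positive coefficient. It therefore determines $\alpha$ as a continuous function of $(g,w,\ell_*)$.

We must check that the map selects the prescribed branches. We take $\ell_*=0$ and $\alpha>4$, and we omit terms of order $\rho^{-1}$. At a regular site that is high at time $k$, the voltage minus the reset threshold is
\begin{equation}
x-(\alpha+y+\mathfrak{C})=g[z(k)+Pz(k-1)-Pz(k)]-\alpha/2 .
\label{eq:threshold}
\end{equation}
The vector $\tilde b=b+Qb$ satisfies $|\tilde b|=g|P\tilde b|$ at every regular site. Since $g<1$, its largest modulus over these sites occurs next to a defect, where by symmetry it equals $\Theta q/2g$. A site has at most one defect among its neighbors, so
\[
z(k)\geq Z-\frac{\Theta q}{2g},\qquad Pz(k-1)\geq Z-\frac{1+4\beta}{4N}-\frac{\Theta q}{2g^2},\qquad Pz(k)\leq\frac1{2N}.
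\]
Hence Eq.~\eqref{eq:threshold} is at least $g\M$, where
\begin{equation}
\M=2Z-\frac{(1+g)\Theta q}{2g^2}-\frac{3+4\beta}{4N}-\frac{\alpha}{2g}.
\label{eq:margin}
\end{equation}
If $\M>0$, then also $Z-\Theta q/2g>\alpha/4>1$. The regular high voltages are therefore positive, and these neurons reset.

Suppose in addition that $2d>w-1$. Then the voltage of a defect at $k=2$ is positive, so a small positive $\ell$ at $k=1$ uses the second branch of $f$. That voltage equals $\alpha+y+gPx(1)>\alpha+y$, while $\mathfrak{C}(2)<0$, so the defect resets at $k=2$. All of these inequalities are strict. Thus Eqs.~\eqref{eq:ell}--\eqref{eq:y} describe the true dynamics in a neighborhood of the reference orbit whose size is independent of $\zeta$ and $D$.

\subsection{Critical parameters}

Let $G=\phi'(1-w)=\alpha/w^2-g$ and $\kappa=gG$. The gain of the loop through a defect, for a perturbation that changes sign every period, is
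\begin{equation}
\Gamma=\kappa\av{\frac{t^2}{1+t^4}} .
\end{equation}
For $\Gamma\geq1$, define $r\geq1$ and $\eps\geq0$ by
\begin{equation}
\kappa\av{\frac{t^2}{r+t^4}}=1,\qquad \eps=r^2-1 .
\label{eq:r}
\end{equation}
Then $\eps$ is small and positive when $\Gamma$ is slightly larger than 1.

\begin{lemma}\label{lem:param}
For every $N\geq2$, Eq.~\eqref{eq:corner} has a solution with $\ell_*=0$, $6/7\leq g<1$, and $1<w<4/3$ at which $\Gamma=1$ and
\begin{equation}
\alpha>4,\qquad \M>0,\qquad 2d>w-1,\qquad 2\beta<\sigma<\alpha/2-1-2\beta .
\label{eq:ineq}
\end{equation}
This solution is a limit of solutions with $\ell_*=0$ and $\Gamma>1$.
\end{lemma}

The proof is in Appendix~\ref{app:param}. From now on the parameters lie near this solution. Constants in $O(\cdot)$ are uniform there, and they do not depend on $\eps$, $\ell_*$, $\mu$, $\rho$, $\Delta$, $\zeta$, or $D$.

We make our choices in the following order. First, we choose $(g,w)$ so that $\eps>0$ is small. Next, we choose $0<\ell_*\ll\eps^2$ and take $\alpha$ from Eq.~\eqref{eq:corner}, which changes $\eps$ by an arbitrarily small amount. Last, we choose $\rho$, $\mu_0$, and $\Delta$ so that
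\begin{equation}
\delta:=\ell_*+(\mu_0+\rho^{-1}+\Delta)/\ell_*\leq\eps^2 .
\label{eq:delta}
\end{equation}
Part (a) of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:single} and the last inequality in Eq.~\eqref{eq:ineq}.

\section{Hyperchaos in $N$-dimensional lattices}
\label{sec:chaos}

\subsection{Fast and slow modes}

We measure the state at the start of a period in units of $\ell_*$:
\[
U=\frac{u(0)-u_*(0)}{\ell_*},\qquad Y=\frac{y(0)-y_*}{\ell_*},\qquad L=\frac{\ell}{\ell_*},\qquad h=\max(-L,0).
\]
The vector $h\in\R^D$ records how far each defect has crossed the corner. We have the exact identity
\[
\phi(\ell)-\phi(\ell_*)=-\ell_*\Big[g(L-1)+\frac{\alpha h}{1+\ell_*h}\Big].
\]
With a prime denoting the next period, Eqs.~\eqref{eq:ell}--\eqref{eq:y} therefore become
\begin{equation}
\begin{aligned}
L&=1+\iota^\top(GU+Y)+O(\delta),\\
U'&=\A U+\mathcal{B}Y-\alpha Q^2\iota h+O(\delta),\qquad \A=Q^4-\kappa Q^2\iota\iota^\top,\\
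Y'&=Y+\mu[\mathcal{C}U+\mathcal{D}Y+\mathcal{E}h+O(\delta)].
\end{aligned}
\label{eq:period}
\end{equation}
Here $\A$ acts on the even sites, and $\mathcal{B},\mathcal{C},\mathcal{D},\mathcal{E}$ are linear operators of norm $O(1)$.

The remainders come from the nonlinear terms of $\phi$, the drift of $y$ within a period, the $O(\rho^{-1})$ error in Eq.~\eqref{eq:ell}, and the parameter mismatch allowed in the theorem. These give the four terms of Eq.~\eqref{eq:delta}. Each remainder is a smooth function of $(U,Y,h)$, and the first depends only on $(U,Y)$. On any fixed ball, both the remainders and their derivatives are $O(\delta)$. The bounds do not depend on $\zeta$ because every nonlinearity acts at a single site.

The next lemma says that $\A$ has one multiplier near $-r$ for each defect, and that the remaining response of the lattice is small and monotone.

\begin{lemma}\label{lem:fast}
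For large $\rho$ there is a projection $E$ of rank $m$ and norm $O(1)$ that commutes with $\A$ and satisfies, for $n\geq0$,
\begin{align*}
\A E&=-rE+O(\rho^{-1}), & \|\A^n(I-E)\|&=O(g^{2n}),\\
\alpha G\iota^\top EQ^2\iota&=HI+O(\rho^{-1}), & \alpha G\iota^\top\A^n(I-E)Q^2\iota&=\tau_nI+O(\rho^{-1}g^{2n}).
\end{align*}
The numbers $H=O(1)$ and $\tau_n$ obey $H>7/2$ and $H/8\geq\tau_0\geq\tau_1\geq\cdots\geq0$.
\end{lemma}

In particular, $(I-\A)^{-1}=O(1)$, and $G\iota^\top$ maps the range of $E$ onto $\R^D$ with an inverse of norm $O(1)$. When $U$ is at its fixed point for a frozen $Y$ and $h=0$, the linear drift of $Y$ is $-\mu\Sl Y$, where $\Sl=-\mathcal{D}-\mathcal{C}(I-\A)^{-1}\mathcal{B}$. This drift is stable.

\begin{lemma}\label{lem:slow}
There is a constant $c>0$ such that $\|(I-\mu\Sl)^n\|=O(e^{-c\mu n})$ for large $\rho$ and small $\mu$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:fast} and \ref{app:slow}. We now change coordinates to
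\[
\tilde U=U-(I-\A)^{-1}\mathcal{B}Y,\qquad V=Y+\mu\mathcal{C}(I-\A)^{-1}\tilde U,\qquad a=-G\iota^\top E\tilde U,\qquad \eta=(I-E)\tilde U .
\]
The map $(U,Y)\mapsto(a,\eta,V)$ and its inverse have norm $O(1)$. The first substitution removes $Y$ from the fast equation, and the second removes $\tilde U$ from the slow equation, up to the remainders. For some operators $\mathcal{F}$ and $\mathcal{K}$ of norm $O(1)$, we obtain
\begin{equation}
\begin{aligned}
a'&=-ra+Hh+O(\delta), & \eta'&=\A\eta-\alpha(I-E)Q^2\iota h+O(\delta),\\
V'&=(I-\mu\Sl)V+\mu[\mathcal{F}h+O(\delta)],\qquad & L&=1-a+G\iota^\top\eta+\mathcal{K}V+O(\delta).
\end{aligned}
\label{eq:normal}
\end{equation}
We use these equations on the ball $\|(a,\eta,V)\|\leq3$. Its states lie within $O(\ell_*)$ of the reference orbit, so they follow the firing pattern by Sec.~\ref{subsec:ref}.

\subsection{Confinement of orbits}
\label{subsec:trap}

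Let $\Omega_D$ be the set of initial states for which every component of $a$ lies in $(1/2,1)$, $\|\eta\|<\eps^2$, $\|V\|<\eps^2$, and the odd voltages lie within $\Delta$ of $-1$. This set is open and nonempty. The offset of the odd voltages affects only the first period, where it acts like a parameter mismatch and is included in the remainders.

Let a subscript $n$ refer to period $2n$, and put $v_n=-L_n$. As long as $h=0$ in the odd periods, two steps of Eq.~\eqref{eq:normal} give
\begin{equation}
\begin{aligned}
a_{n+1}&=(1+\eps)a_n-rHh_n+O(\eps^2),\\
\eta_{n+1}&=\A^2\eta_n-\alpha\A(I-E)Q^2\iota h_n+O(\eps^2),\\
V_{n+1}&=(I-\mu\Sl)^2V_n+\mu[\mathcal{F}h_n+O(\eps^2)],\\
v_n&=a_n-1-G\iota^\top\eta_n-\mathcal{K}V_n+O(\eps^2),\qquad h_n=\max(v_n,0).
\end{aligned}
\label{eq:double}
\end{equation}
Summing the equation for $\eta$ with Lemma~\ref{lem:fast}, we find for orbits from $\Omega_D$ that
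\begin{equation}
-G\iota^\top\eta_n=\sum_{j=1}^n\tau_{2j-1}h_{n-j}+O(\eps^2).
\label{eq:tail}
\end{equation}

We claim that $h=0$ in every odd period and that, componentwise,
\begin{equation}
1/2\leq a_n\leq2,\qquad h_n\leq3\eps\qquad(n\geq0).
\label{eq:trap}
\end{equation}
This holds for $n=0$. Suppose that the claim holds through period $2n$. By Lemmas~\ref{lem:fast} and \ref{lem:slow}, the sums $\sum_j\|\A^j(I-E)\|$ and $\mu\sum_j\|(I-\mu\Sl)^j\|$ are $O(1)$. Hence $\eta$ and $V$ are $O(\eps)$ through period $2n+1$. In that period $L=1+ra_n+O(\eps)>0$, so $h=0$. Thus Eq.~\eqref{eq:double} applies, and $\eta_{n+1}$ and $V_{n+1}$ are also $O(\eps)$.

Since $V_{n+1}-V_n=O(\mu)=O(\eps^2)$, Eqs.~\eqref{eq:double} and \eqref{eq:tail} give
\[
v_{n+1}=[v_n-(rH-\tau_1)h_n]-\sum_{j=1}^n(\tau_{2j-1}-\tau_{2j+1})h_{n-j}+\eps a_n+O(\eps^2).
\]
The bracket is nonpositive because $rH-\tau_1>1$, and the sum is nonnegative because $\tau_n$ is nonincreasing. Therefore $v_{n+1}\leq2\eps+O(\eps^2)\leq3\eps$, and $a_{n+1}=1+v_{n+1}+O(\eps)\leq2$.

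For the lower bound, consider each defect separately. If $h_n=0$ there, then $a_{n+1}\geq a_n+\eps/2-O(\eps^2)\geq1/2$. If $h_n>0$, then $a_n\geq1-O(\eps)$, and so $a_{n+1}\geq1-O(\eps)$. This completes the induction. The orbit stays in the ball for all time, which proves part (b) of Theorem~\ref{thm:main}.

\subsection{The Lyapunov spectrum}

Let $X_n=(\hat a_n,\hat\eta_n,\hat V_n)$, $0\leq n\leq K$, be a tangent vector along any segment of one of these orbits. It obeys the linearization of Eq.~\eqref{eq:double}, with errors proportional to $\|X_n\|$. At each defect, $\hat h_n=\hat v_n$ if $\ell\leq0$, and $\hat h_n=0$ if $\ell>0$. We will show that, for every sequence of these alternatives,
\begin{equation}
\max_{0\leq n\leq K}\gamma^{-n}\|X_n\|=O\big(\|(\hat\eta_0,\hat V_0)\|+\gamma^{-K}\|\hat a_K\|\big)
\qquad\text{for }\gamma=1+\eps^2\text{ and }\gamma=1-\eps^2\mu .
\label{eq:dichotomy}
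\end{equation}

Multiply all tangent quantities by $\gamma^{-n}$ and keep their names. Write $\bar X=\max_n\|X_n\|$, $\bar a=\max_n\|\hat a_n\|$, and $J=\|(\hat\eta_0,\hat V_0)\|$. The equations keep their form, with $O(\eps^2\bar X)$ in place of $O(\eps^2)$, except that $(I-\mu\Sl)^2$ becomes $\mathcal{N}=\gamma^{-1}(I-\mu\Sl)^2$. For small $\eps$, Lemma~\ref{lem:slow} gives $\mu\sum_j\|\mathcal{N}^j\|=O(1)$, and we also have $\|\mathcal{N}-I\|=O(\eps^2)$.

The first equation expresses $\hat h_n$ as a difference:
\begin{equation}
rH\hat h_n=\hat a_n-\hat a_{n+1}+O(\eps\bar X)\qquad(n<K).
\label{eq:difference}
\end{equation}
We insert this in $\hat V_n=\mathcal{N}^n\hat V_0+\mu\sum_{j<n}\mathcal{N}^{n-1-j}\mathcal{F}\hat h_j+O(\eps^2\bar X)$ and sum by parts. The boundary terms are $O(\mu\bar a)$, and the interior terms contain the factor $\mathcal{N}-I$. Hence $\hat V_n=O(J+\eps\bar X)$. The equation for $\hat\eta$ gives $\hat\eta_n=O(J+\bar a+\eps\bar X)$. For small $\eps$, it follows that
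\begin{equation}
\bar X=O(J+\bar a).
\label{eq:Xbar}
\end{equation}
Summation by parts and the monotonicity of $\tau_n$ also give
\[
\Big\|\sum_{j=1}^n\tau_{2j-1}(\hat a_{n-j}-\hat a_{n-j+1})\Big\|\leq2\tau_1\bar a\leq\frac{rH}4\bar a .
\]
Summing the equation for $\hat\eta$ as in Eq.~\eqref{eq:tail} and using Eq.~\eqref{eq:difference}, we conclude that
\begin{equation}
\|\hat v_n-\hat a_n\|\leq\bar a/4+O(J+\eps\bar X).
\label{eq:va}
\end{equation}

Now choose a time $n$ and a defect at which $|\hat a_n|=\bar a$. There are three cases.
\begin{enumerate}
\item If $n=K$, then $\bar a=\|\hat a_K\|$.
\item If $n<K$ and $\ell>0$, then $(1+\eps)\bar a\leq\bar a+O(\eps^2\bar X)$, so $\bar a=O(\eps\bar X)$.
\item If $n<K$ and $\ell\leq0$, then $\hat a_{n+1}=(1+\eps-rH)\hat a_n-rH(\hat v_n-\hat a_n)+O(\eps^2\bar X)$ at this defect. Equation~\eqref{eq:va} gives $(\tfrac34rH-2-\eps)\bar a\leq O(J+\eps\bar X)$. The coefficient on the left exceeds $1/2$, because $H>7/2$.
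\end{enumerate}
In every case $\bar a=O(J+\|\hat a_K\|+\eps\bar X)$. Together with Eq.~\eqref{eq:Xbar}, this proves Eq.~\eqref{eq:dichotomy} for small $\eps$.

On the $m$-dimensional subspace $\hat\eta_0=\hat V_0=0$, the first value of $\gamma$ gives $\|X_K\|\geq\mathrm{const}\cdot(1+\eps^2)^K\|X_0\|$. On the subspace $\hat a_K=0$, whose codimension is at most $m$, the second value gives $\|X_K\|\leq\mathrm{const}\cdot(1-\eps^2\mu)^K\|X_0\|$. We apply the second estimate from timestep 8 onward. At that time the odd neurons have just reset, so $(\hat a,\hat\eta,\hat V)$ describes the image of every initial perturbation.

Each step in $n$ is eight timesteps, and the one-step Jacobians are bounded. The min--max characterization of singular values therefore gives
\[
\lambda_m\geq\tfrac18\ln(1+\eps^2),\qquad\lambda_{m+1}\leq\tfrac18\ln(1-\eps^2\mu),
\]
where the first bound is omitted if $m=0$. This proves part (c) with $\lambda_0=\eps^2/16$ and completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

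\section{Conclusions}
\label{sec:conclusions}

We proved that electrical coupling can turn nonchaotic Rulkov neurons into an extensively hyperchaotic lattice in every dimension $N\geq2$. The hyperchaos holds for all time on open sets of initial states, and it survives independent perturbations of all the neurons. Within these regimes, the number of positive exponents can be read from the spike trains, since it equals the number of neurons that fire at half the rate of the others. In dimensions two through six, the initial state alone can set this number anywhere between zero and a fixed fraction of the lattice.

The regimes that we construct share strong coupling and a checkerboard pattern with the hyperchaos observed in Ref.~\cite{lw}, but we do not claim that they are the attractors seen there. Our parameter set does not contain the simulated values $\alpha=4.5$ and $\sigma=-0.5$. We have not estimated $\rho$, $\Delta$, or $\mu_0$, so we do not know whether $\mu=0.001$ is covered. The chaotic fluctuations in our proof are small, and they affect the heights of the spikes rather than their timing. The ring, next-nearest-neighbor coupling, and identical neurons in dimensions $N\geq7$ remain open. In the last case, the only missing step is Lemma~\ref{lem:param} with $\beta=0$, where our bound on the reset margin $\M$ is insufficient.

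\appendix

\section{The isolated neuron}
\label{app:single}

We prove Lemma~\ref{lem:single}. An orbit cannot remain in $x\leq0$, because there $y$ grows by at least $\mu\sigma$ per step and $x(k+1)>y(k)$. An orbit with finitely many resets therefore ends on the second branch. The Jacobian there has characteristic polynomial $s^2-s+\mu$, whose roots lie in $(0,1)$ for $\mu\leq1/4$.

Otherwise, divide the orbit into cycles, each starting just after a reset with $x=-1$ and $y=y_0$. The variable $y$ decreases only when $x>\sigma$, and this happens at most twice in a cycle. Indeed, if $x(k)>\sigma$ does not reset, then $x(k+1)=\alpha+y(k)>\alpha+y(k+1)$ does. Let $y_+$ be the largest value of $y$ in the cycle. Since $x\leq\alpha+y_+$, the next cycle starts with
\begin{equation}
y\geq(1-2\mu)y_+-2\mu\alpha .
\label{eq:drop}
\end{equation}

Put $y_h=-1-\alpha/2$ and fix an integer $K\geq(4\alpha+2)/\sigma$. We have $f(-1,y_h;\alpha)=-1$, and $f$ is continuous and increasing in both variables for $x\leq0$. Hence there is a small $\gamma>0$ such that a cycle spends its first $K$ steps in $x\leq0$ whenever $y\leq y_h+3\gamma$ during those steps. For small $\mu$ this holds if $y_0\leq y_h+2\gamma$, since then $x\geq y_0$ and $y\leq y_0+K\mu(\sigma-y_0)$ during those steps. Such a cycle has $y_+\geq y_0+K\mu\sigma$, so by Eq.~\eqref{eq:drop} it raises $y_0$ by at least $\mu$. A cycle with $y_0>y_h+2\gamma$ is followed by one with $y_0>y_h+\gamma$, again by Eq.~\eqref{eq:drop}. Thus all sufficiently late cycles have $y_0>y_h+\gamma$.

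In these cycles, $x$ rises by at least $\gamma$ per step while it is in $[-1,0]$, because $\alpha/(1-x)-x$ is increasing there. After the first positive voltage, the neuron either resets or moves to $\alpha+y>\alpha/2-1>\sigma$. The cycles therefore have length at most $1/\gamma+4$.

A tangent vector has the form $(0,\hat y)$ at the start of a cycle. Before the reset, $0\leq\partial_xf\leq\alpha$ and $\partial_yf=1$. Hence its first component at each later step of the cycle is $(c_k+O(\mu))\hat y$, with $1\leq c_k=O(1)$. Each cycle thus multiplies $\hat y$ by a number in $(0,1-\mu/2)$, and $\lambda_1<0$. All of these choices are locally uniform in $(\alpha,\sigma)$.\hfill$\square$

\section{Existence of critical parameters}
\label{app:param}

We prove Lemma~\ref{lem:param}. Set $\ell_*=0$, take $\alpha$ from Eq.~\eqref{eq:corner}, and write $W_0=\av{t^2/(1+t^4)}$, so that $q\leq W_0\leq g^2/2N$. We follow a path in the $(g,w)$ plane along which $\Gamma$ passes from below 1 to above 1, and we check Eq.~\eqref{eq:ineq} wherever $\Gamma=1$. The upper bound on $\sigma$ follows from $\alpha>4$, because $d\leq\alpha/4$ gives $\sigma\leq\alpha/8+\beta-1/4$.

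\emph{First segment} (used only for $N\leq6$): $w=1$ and $6/7\leq g\leq1$. Equation~\eqref{eq:corner} makes $\alpha$ the weighted mean of $8g$ and $2g$ with weights $1$ and $(1-g)(1-q)$, so $6\leq\alpha\leq8g$. At $g=6/7$ we have $\Gamma\leq7g^4/4<1$. Where $\Gamma=1$,
\[
\Theta q\leq\frac{\alpha/2-g}{g(\alpha-g)}\leq\frac3{7g}\leq\frac12 .
\]
Using $2Z=3+\Theta-\Theta q$ and $\Theta-\alpha/2g\geq3g-4$, we obtain
\[
\M\geq3g-1-\frac12\Big(1+\frac{1+g}{2g^2}\Big)-\frac38\geq\frac{11}7-\frac{163}{144}-\frac38>0 .
\]
Also $\Theta\geq2$, so $2d\geq3/2$ and $\sigma\geq1/8$.

\emph{Second segment:} $g=1$ and $1\leq w<4/3$. Here $\alpha=w^2A(w)$, where
\[
A(w)=\frac{4(3+2\beta-w)}{w(4-3w)}
\]
increases from $8+8\beta$ to infinity. Hence $\Gamma=(A-1)W_0\to\infty$. Where $\Gamma=1$, we have $2\Theta q\leq(w^2A-2)/(A-1)\leq w^2$, and Eq.~\eqref{eq:margin} gives
\[
\M\geq4+4\beta-2w-w^2-\frac{3+4\beta}{4N}.
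\]
For $N\geq7$, the path starts at $w=1$, where $\Gamma\leq9/14$, and this bound gives $\M\geq5-\frac83-\frac{16}9-\frac17>0$. For $N\leq6$, we bound $A=1+1/W_0$ by using
\[
W_0\geq\max\Big\{\frac{\av{t^2}}2,\ \av{t^2-t^6}\Big\}\geq\max\Big\{\frac1{4N},\ \frac1{2N}-\frac{15}{(2N)^3}\Big\}.
\]
The following table then shows that $\M>0$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$N$ & $A\leq$ & $w\leq$ & $4-2w-w^2\geq$ & $3/4N\leq$\\ \hline
$2$ & $9$ & $1.08$ & $0.67$ & $0.375$\\
$3,4$ & $11.5$ & $1.15$ & $0.37$ & $0.25$\\
$5,6$ & $14.5$ & $1.2$ & $0.16$ & $0.15$
\end{tabular}
\end{center}
On this segment $\Theta\geq3$ and $q\leq1/4$, so $2d>w-1$. Moreover, $\M>0$ gives $\sigma>\alpha/8-1$. This is at least $2\beta$, because $\alpha\geq8$ always and $\alpha\geq2N+1\geq15$ when $N\geq7$.

Finally, end the path at a point where $\Gamma>1$, and move it slightly into the region $g<1$, $w>1$. By continuity and compactness, the inequalities at its endpoints persist, and Eq.~\eqref{eq:ineq} still holds wherever $\Gamma=1$. The last point of the new path with $\Gamma=1$ has the required properties.\hfill$\square$

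\section{The fast operator}
\label{app:fast}

We prove Lemma~\ref{lem:fast}. Let $R=(s-Q^4)^{-1}$, $W_D(s)=\iota^\top RQ^2\iota$, and $W(s)=\av{t^2/(s-t^4)}$. By Eq.~\eqref{eq:local}, $R=O(1)$ and $W_D=WI+O(\rho^{-1})$, uniformly for $|s|\geq g^2$. The Woodbury identity gives
\begin{equation}
(s-\A)^{-1}=R-\kappa RQ^2\iota(I+\kappa W_D)^{-1}\iota^\top R,\qquad
\iota^\top(s-\A)^{-1}Q^2\iota=W_D(I+\kappa W_D)^{-1}.
\label{eq:woodbury}
\end{equation}
The function $W$ is nonreal off the real axis, positive for $s>g^4$, and has a negative derivative for $s<0$. The only zero of $1+\kappa W$ outside $[0,g^4]$ is therefore the simple zero $s=-r$.

Fix a small circle about $-r$ in the region $|s|>g^2$. For large $\rho$, the resolvent of $\A$ is $O(1)$ at every point of $|s|\geq g^2$ that is not inside this circle. Let $E$ be the Riesz projection for the circle. We have $\det(s-\A)=\det(s-Q^4)\det(I+\kappa W_D)$. Deforming $W_D$ linearly to $WI$ and applying the argument principle shows that $E$ has rank $m$.

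Integrating $s^n(s-\A)^{-1}$ over $|s|=g^2$ gives the bound on $\A^n(I-E)$. Integrating $(s+r)(s-\A)^{-1}$ over the small circle gives $(\A+r)E=O(\rho^{-1})$, because the integrand becomes holomorphic when $W_D$ is replaced by $WI$. The same two contours, applied to the second formula in Eq.~\eqref{eq:woodbury}, give the other two relations of the lemma, with
\[
H=\alpha G\,\nu(\{-r\}),\qquad\tau_n=\alpha G\int_{[0,g^4]}p^n\,d\nu(p),\qquad\text{where}\qquad
\frac{W(s)}{1+\kappa W(s)}=\int\frac{d\nu(p)}{s-p}.
\]
To see that such a measure $\nu$ exists and is positive, consider the $L^2$ space with inner product $(F_1,F_2)=\av{t^2\bar F_1F_2}$. The operator $F\mapsto t^4F-\kappa(1,F)$ is self-adjoint, and the diagonal element of its resolvent at the function $1$ is $W/(1+\kappa W)$. Thus $\nu$ is a spectral measure, with total mass $\av{t^2}$ and support in $\{-r\}\cup[0,g^4]$. In particular, $\tau_n$ is nonnegative and nonincreasing.

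Taking the residue at $-r$ and using Eq.~\eqref{eq:r}, we find
\[
\nu(\{-r\})=\frac{\av{t^2/(r+t^4)}^2}{\av{t^2/(r+t^4)^2}}=\av{t^2}\frac{(\mathbb{E}\psi)^2}{\mathbb{E}\psi^2},\qquad\psi=\frac{2r}{r+t^4}\in[1,2],
\]
where $\mathbb{E}F=\av{t^2F}/\av{t^2}$. Since $\psi^2\leq3\psi-2$, we have $\mathbb{E}\psi^2\leq3\mathbb{E}\psi-2\leq\frac98(\mathbb{E}\psi)^2$, which is a case of the Kantorovich inequality. The atom therefore carries at least $8/9$ of the mass of $\nu$, so $\tau_0\leq H/8$. Finally, $G\av{t^2}\geq\kappa\av{t^2}\geq1$ by Eq.~\eqref{eq:r}, so $H\geq8\alpha/9>7/2$.\hfill$\square$

\section{The slow operator}
\label{app:slow}

We prove Lemma~\ref{lem:slow}. To compute $\Sl$, freeze $Y$, set $h=0$, and let $U(k)$ be the periodic solution of the linearized Eq.~\eqref{eq:u}. Put $l=L-1$, $\bar U=\frac12\sum_{k=0}^3U(k)$, and $B=(I-Q)^{-1}$. Summing the equations over a period, and subtracting those for $U(2)$ and $U(0)$, gives
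\[
\bar U=B\big(Y-\tfrac g2\iota l\big),\qquad U(2)-U(0)=-g(I+Q^2)^{-1}\iota l .
\]
Since $\iota^\top B\iota=\iota^\top(I-Q^2)^{-1}\iota$, it follows that $\iota^\top U(0)=\iota^\top BY-gW_D(1)l$. The relation $l=\iota^\top(GU(0)+Y)$ now determines $l$, and $\Sl Y=T(2\bar U+\iota l)$ gives
\begin{equation}
\Sl=\omega(Q)+T(I-gB)\iota\,[I+\kappa W_D(1)]^{-1}\iota^\top(GB+I),\qquad\omega(t)=2+\frac{2g}{1-t}.
\end{equation}

We will show that $(s+\Sl)^{-1}=O(1)$ for $\operatorname{Re}s\geq0$. Since $\operatorname{Re}\omega>2$ on $|t|<1$, Eq.~\eqref{eq:local} applies to $(s+\omega)^{-1}$ uniformly in such $s$. By the Woodbury identity, it is then enough to bound the inverse of
\[
I+\kappa W_D(1)+\iota^\top(GB+I)(s+\omega(Q))^{-1}T(I-gB)\iota=\chi(s)I+O(\rho^{-1}),
\]
where
\begin{equation}
\chi(s)=1+\kappa W(1)+\frac12\av{\Big[(G+1)(1-g)-t-\frac{\kappa t}{1-t}\Big]\frac{\omega}{s+\omega}} .
\label{eq:chi}
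\end{equation}

For imaginary $s$, the real part of $\omega/(s+\omega)$ is $\vartheta(t)=\omega^2/(\omega^2+|s|^2)\in[0,1]$. For $0\leq t\leq g$, maximizing over $|s|$ gives
\[
\vartheta(t)-\vartheta(-t)\leq\frac{\omega(t)-\omega(-t)}{\omega(t)+\omega(-t)}=\frac{gt}{1+g-t^2}\leq t .
\]
Consequently,
\[
\frac12\Big[\frac{t\vartheta(t)}{1-t}-\frac{t\vartheta(-t)}{1+t}\Big]
=\frac{t^2\vartheta(t)}{1-t^2}+\frac{t[\vartheta(t)-\vartheta(-t)]}{2(1+t)}
\leq\frac{t^2}{1-t^2}+\frac{t^2}{1+t^2}=\frac{2t^2}{1-t^4}.
\]
The distribution of $t$ is symmetric, so $\av{t\vartheta/(1-t)}\leq2W(1)$. Since also $\av{t\vartheta}\leq1$, Eq.~\eqref{eq:chi} gives $\operatorname{Re}\chi\geq1/2$ on the imaginary axis. The function $\chi$ is holomorphic for $\operatorname{Re}s>-2$ and tends to $1+\kappa W(1)$ at infinity. By the minimum principle, the bound holds for all $\operatorname{Re}s\geq0$, which proves the resolvent estimate for large $\rho$.

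A Neumann series extends the estimate to $\operatorname{Re}s\geq-2c$ for some $c>0$. The spectrum of $\Sl$ thus lies inside the region $\{p:\operatorname{Re}p\geq2c,\ |p|\leq\|\Sl\|+1\}$, and the resolvent is $O(1)$ on its boundary. For small $\mu$ we have $|1-\mu p|\leq1-c\mu$ on that boundary. Cauchy's formula for $(I-\mu\Sl)^n$ completes the proof.\hfill$\square$

\end{document}
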